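\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\doub}{\operatorname{doub}}
\newcommand{\biLip}{\operatorname{biLip}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Rotational instability of weighted norm inequalities]{A short proof of the rotational instability of two weight norm inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero proved that the two weight norm of a Riesz transform is stable under biLipschitz maps on $A_\infty$ weights, but that on doubling weights it is unstable under almost every rotation, as is the norm of every iterated Riesz transform of odd order. We give a short proof of these results. The weights are trigonometric polynomials in one variable, generated by an explicit recursion, and the operator bounds for them come from Plancherel's theorem. No Bellman function, remodeling or $T1$ theorem is used.
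\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the stability theorems that led to the result reproved here.

\subsection{Previous stability results}

Johnson and Neugebauer \cite{JoNe} determined which changes of variable preserve the $A_p$ classes, and hence the one weight inequality for the Hilbert transform. Tolsa \cite{Tol} proved that $L^2(\mu)$ boundedness of the Cauchy transform survives biLipschitz pushforwards of $\mu$. For two weights, Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU} found that the answer depends on the class of weights. A Riesz transform tolerates every biLipschitz map when both weights are in $A_\infty$, and it does not even tolerate rotations when they are only doubling.

\subsection{Description of results}

We give a new proof of this dichotomy in all dimensions $n\ge2$, for all odd orders, and with doubling constants as close to $2^n$ as desired. The substantial half is instability. We prove it from scratch in four elementary lemmas, quoting only that an iterated Riesz transform of odd order is a principal value convolution with a smooth homogeneous kernel. In particular we do not quote Nazarov's counterexample for the Hilbert transform, which comes out as a byproduct. The stability half follows from textbook facts about $A_\infty$, and its proof is included for completeness.

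\subsection{BiLipschitz and rotational stability}

Cubes have sides parallel to the axes, and weights are identified with measures. We write $|Q|_w=\int_Qw$, $E_Qw=|Q|_w/|Q|$, and
\[
A_2(\sigma,\omega)=\sup_Q\,(E_Q\sigma)(E_Q\omega),\qquad
C_{\doub}(w)=\sup_Q\frac{|2Q|_w}{|Q|_w},\qquad
[w]_{A_\infty}=\sup_Q\,(E_Qw)\,e^{-E_Q\log w}.
\]
A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\RR^n)$ that is represented off the diagonal by a kernel $K$ with
\begin{equation}\label{CZ}
|K(x,y)|\le C|x-y|^{-n},\qquad |\nabla K(x,y)|\le C|x-y|^{-n-1}.
\end{equation}
It is \emph{Stein elliptic} if $|K(x,x+t\mathbf u)|\ge c|t|^{-n}$ for some $c>0$, some unit vector $\mathbf u$, and all $x$ and $t\neq0$. The Riesz transform $R_j$ is an example, with $\mathbf u=\mathbf e_j$. For a multi-index $\beta$ we put $R^\beta=R_1^{\beta_1}\cdots R_n^{\beta_n}$.

As in \cite{ALSU}, the two weight norm is defined through smooth truncations. Fix a smooth nonincreasing function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $T_{\delta,\Delta}$ have kernel
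\[
\big[\eta(|x-y|/\Delta)-\eta(|x-y|/\delta)\big]K(x,y),\qquad 0<\delta<\Delta<\infty.
\]
These kernels satisfy \eqref{CZ} uniformly. Then $\NN_T(\sigma,\omega)$ is the least constant $\NN$ such that
\[
\|T_{\delta,\Delta}(f\sigma)\|_{L^2(\omega)}\le\NN\,\|f\|_{L^2(\sigma)}\qquad\text{for all }f,\ \delta,\ \Delta .
\]
Finally, $\Phi_*\mu(B)=\mu(\Phi^{-1}B)$, and $\|\Phi\|_{\biLip}$ is the sum of the Lipschitz constants of $\Phi$ and $\Phi^{-1}$.

\begin{definition}
Let $\mathcal X$ be the group of biLipschitz maps or the group of rotations. Let $\mathcal S$ be the class $\mathcal S_{A_\infty}$ of $A_\infty$ weights or the class $\mathcal S_{\doub}$ of doubling measures, with size measured by $[\,\cdot\,]_{A_\infty}$ or $C_{\doub}$ respectively. An operator $T$ is \emph{$\mathcal X$-stable on $\mathcal S$} if $\NN_T(\Phi_*\sigma,\Phi_*\omega)$ stays bounded whenever $\Phi\in\mathcal X$ and $\sigma,\omega\in\mathcal S$ vary so that $\|\Phi\|_{\biLip}$, $\NN_T(\sigma,\omega)$ and the sizes of $\sigma$ and $\omega$ stay bounded.
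\end{definition}

\subsubsection{Main results}

The first statement is the main theorem of \cite{ALSU}.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item Every Stein elliptic Calder\'on--Zygmund operator, and in particular every $R_j$, is biLipschitz stable on $\mathcal S_{A_\infty}$.
\item If $n\ge2$ and $|\beta|$ is odd, then $R^\beta$ is not rotationally stable on $\mathcal S_{\doub}$. For any $\tau>0$, this remains so when only measures with $C_{\doub}\le2^n+\tau$ are allowed.
\end{enumerate}
\end{theorem}

Part (2) is an immediate consequence of the next statement, which also contains the result of \cite{ALSU} on a set of rotations of full measure.

\begin{theorem}\label{rot}
Let $n\ge2$, let $|\beta|$ be odd, and let $\tau>0$. There are smooth positive weights $\sigma_m,\omega_m$ on $\RR^n$, $m\ge1$, such that
\begin{enumerate}
\item $\sigma_m$, $\omega_m$ and all their rotations have doubling constant at most $2^n+\tau$;
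\item $\NN_{R^\beta}(\sigma_m,\omega_m)\le C(n,\beta)$ for all $m$;
\item $\NN_{R^\beta}(\Phi_*\sigma_m,\Phi_*\omega_m)\to\infty$ as $m\to\infty$, for almost every $\Phi\in SO(n)$.
\end{enumerate}
\end{theorem}

\subsection{Our methods and their history}

Nazarov \cite{Naz}, see also Nazarov and Volberg \cite{NaVo}, showed that the $A_2$ condition does not control the Hilbert transform $H$, even for weights with doubling constant near $2$. He obtained dyadic weights from a Bellman function and then remodeled them, developing an idea of Bourgain \cite{Bou}. Kakaroumpas and Treil \cite{KaTr} replaced the Bellman function by an explicit random walk construction, again followed by remodeling. The proof in \cite{ALSU} carries Nazarov's scheme to $\RR^n$. It proves weak limit theorems for Riesz transforms of square waves, inserts transition cubes to secure doubling, extends the weights with a decaying factor, and verifies testing conditions in order to apply a two weight $T1$ theorem. The sequel \cite{ALSU2} also relies on remodeling.

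We keep two ideas from these works. The first, from \cite{Naz,NaVo}, is to add one very fast oscillation at a time and to follow the growth of $\int(Hv)^2u$. The second, from \cite{ALSU}, is to use weights that depend on a single coordinate. Two changes remove the rest of the machinery.

First, we use no dyadic model. Our weight $v$ is a finite Riesz product, and its partner $u$ is defined by the rule
\[
u_{k+1}-u_k=-u_k^2\,(v_{k+1}-v_k),
\]
which is the linearization of $u=1/v$. One algebraic identity then gives both $uv\le1$ and the growth of $\int(Hv)^2u$. Since the oscillations are cosines, $H$ acts on them exactly, as in Bourgain's argument \cite{Bou}. Since they are continuous, doubling needs no repair. The use of Riesz products to build doubling measures goes back to Beurling and Ahlfors \cite{BeAh}.

Second, we bound the operator without testing conditions. Suppose the weights depend only on $x_1$ and the kernel is odd in another variable. After a Fourier transform in $x_2,\dots,x_n$, the operator is dominated by averaging operators on the line, and for these the $A_2$ condition suffices.

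To our knowledge, the recursion and this use of the partial Fourier transform are new in this problem. The lower bound in Lemma~\ref{lower} is a transference argument in the manner of de Leeuw \cite{deL}. A related comparison of $R_j$ with $H$, for weights depending on $x_j$, appears in \cite{Wu}.

\subsection{Proof of stability}

Nothing in this subsection is new. It is known that $A_2$ suffices for pairs of $A_\infty$ weights \cite{Neu,HyLa}, and this is also the basis of the argument in \cite{ALSU}. We follow the classical reasoning of \cite{Muc,CoFe}, and for necessity that of \cite[Chapter V]{Ste2}.

Let $M$ be the Hardy--Littlewood maximal operator, and let $T_*g(x)=\sup_{a>0}|\int_{|x-y|>a}K(x,y)g(y)\,dy|$. We use two standard facts about $w\in A_\infty$, see \cite{CoFe} and \cite[Sections 7.3 and 7.4]{Gra}. The constants in them depend only on $n$, $T$ and an upper bound for $[w]_{A_\infty}$.
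\begin{itemize}
\item[(a)] The weight $w$ is doubling, and $(E_Qw^r)^{1/r}\le CE_Qw$ for some $r>1$ and all cubes $Q$. Conversely, such an inequality bounds $[w]_{A_\infty}$ in terms of $n$, $r$ and $C$.
\item[(b)] $\|T_*g\|_{L^2(w)}\le C\|Mg\|_{L^2(w)}$ for bounded, compactly supported $g$.
\end{itemize}

\begin{lemma}\label{Ainfty}
If $T$ is Stein elliptic and $\sigma,\omega\in A_\infty$, then $\NN_T(\sigma,\omega)^2\approx A_2(\sigma,\omega)$. The constants depend only on $n$, $T$ and upper bounds for $[\sigma]_{A_\infty}$ and $[\omega]_{A_\infty}$.
\end{lemma}

\begin{proof}
Put $A=A_2(\sigma,\omega)$. Take $r$ from (a) for $\sigma$, and let $q=1+1/r<2$. By H\"older's inequality and (a),
\[
|Q|_\omega\,(E_Q|g|)^q\le (E_Q\omega)(E_Q\sigma^r)^{1/r}\int_Q|g|^q\sigma^{-1}\lesssim A\int_Q|g|^q\sigma^{-1}.
\]
Vitali's covering lemma and the doubling of $\omega$ give $\lambda^q|\{Mg>\lambda\}|_\omega\lesssim A\int|g|^q\sigma^{-1}$. Marcinkiewicz interpolation with the trivial $L^\infty$ bound gives $\int(Mg)^2\omega\lesssim A\int|g|^2\sigma^{-1}$. A smooth truncation is an average of differences of sharp ones, so $|T_{\delta,\Delta}g|\le2T_*g$. Applying (b) to $g=f\sigma$, for a dense set of $f\in L^2(\sigma)$, we obtain $\NN_T(\sigma,\omega)^2\lesssim A$.

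Conversely, let $Q$ have center $y_0$ and side $\ell$, and let $Q'$ be its translate with center $x_0=y_0-\Lambda\ell\mathbf u$. If $\Lambda=\Lambda(n,T)$ is large, then \eqref{CZ} and ellipticity give
\[
|K(x,y)-K(x_0,y_0)|\le C\ell(\Lambda\ell)^{-n-1}\le\tfrac12|K(x_0,y_0)|,\qquad x\in Q',\ y\in Q.
\]
So for small $\delta$ and large $\Delta$ we have $|T_{\delta,\Delta}(\mathbf 1_Q\sigma)|\gtrsim E_Q\sigma$ on $Q'$. Hence $(E_Q\sigma)(E_{Q'}\omega)\lesssim\NN_T(\sigma,\omega)^2$, and $E_Q\omega\lesssim E_{Q'}\omega$ by doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Constants may now depend also on an upper bound for $\|\Phi\|_{\biLip}$. For each cube $Q$ there is a cube $P$ with $P\subset\Phi^{-1}Q\subset\rho P$, where $|P|\approx|Q|$ and $\rho\lesssim1$. Thus $A_2(\Phi_*\sigma,\Phi_*\omega)\lesssim A_2(\sigma,\omega)$. For $w\in\{\sigma,\omega\}$, the density $\widetilde w$ of $\Phi_*w$ is comparable to $w\circ\Phi^{-1}$, and so by (a),
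\[
(E_Q\widetilde w^{\,r})^{1/r}\lesssim(E_{\rho P}w^r)^{1/r}\lesssim E_{\rho P}w\lesssim E_Pw\lesssim E_Q\widetilde w .
\]
Therefore $[\widetilde w]_{A_\infty}\lesssim1$. Applying Lemma~\ref{Ainfty} to both pairs gives $\NN_T(\Phi_*\sigma,\Phi_*\omega)\lesssim\NN_T(\sigma,\omega)$.
\end{proof}

The rest of the paper proves Theorem~\ref{rot}.
\begin{itemize}
\item Section~\ref{prelim} collects the notation and standard facts that we need.
\item Section~\ref{weights} constructs the weights on the line.
\item Section~\ref{bounds} estimates $R^\beta$ from above and below on weights of one variable.
\item Section~\ref{end} chooses the direction of that variable and finishes the proof.
\end{itemize}

\section{Preliminaries: trigonometric polynomials and kernels}\label{prelim}

\subsection{Trigonometric polynomials}

For a $2\pi$-periodic function $p$, let $Ep$ be its mean over a period. Let $H$ be the conjugate function operator, $He^{i\nu t}=-i\sgn(\nu)e^{i\nu t}$. If $p$ and $g$ are trigonometric polynomials and $N>\deg p$ is an integer, then inspection of frequencies gives
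\begin{equation}\label{freq}
E\big[p(t)g(Nt)\big]=(Ep)(Eg),\qquad H\big[p(t)\cos Nt\big]=p(t)\sin Nt .
\end{equation}

\subsection{The kernel of an iterated Riesz transform}\label{kernel}

Let $|\beta|$ be odd. The multiplier of $T=R^\beta$ is
\[
\mm(\xi)=(-i)^{|\beta|}\,\xi^\beta/|\xi|^{|\beta|},
\]
which is odd, homogeneous of degree $0$, and smooth away from the origin. By \cite[Chapter II, \S4, and Chapter III, \S3.5]{Ste1}, $T$ is principal value convolution with a kernel $K$ that is homogeneous of degree $-n$ and smooth away from the origin, and $T_{\delta,\Delta}g\to Tg$ in $L^2(\RR^n)$ as $\delta\to0$ and $\Delta\to\infty$. Since reflections commute with the Fourier transform, $K$ is odd in $x_j$ whenever $\beta_j$ is odd.

\section{The construction of the weights}\label{weights}

Fix $0<\eps\le\frac12$. Set $u_0=v_0=1$ and
\begin{equation}\label{rec}
v_{k+1}=v_k\,(1+\eps\cos N_kt),\qquad u_{k+1}=u_k\,(1-\eps\,u_kv_k\cos N_kt),
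\end{equation}
where $N_k$ is an integer with
\begin{equation}\label{gap}
N_k>5\max(\deg u_k,\deg v_k).
\end{equation}

\subsection{Growth of the Hilbert transform}

\begin{lemma}\label{growth}
The trigonometric polynomials $u_k$ and $v_k$ are positive, have mean $1$, and satisfy $u_kv_k\le1$. Moreover, $h_k=E[(Hv_k)^2u_k]$ satisfies
\[
1+2h_k\ge\eps\sqrt{2k}.
\]
\end{lemma}

\begin{proof}
Write $c=\cos N_kt$, $s=\sin N_kt$ and $z=\eps u_kv_kc$. Suppose that $u_k,v_k>0$ and $u_kv_k\le1$. Then $|z|\le\frac12$, so $u_{k+1},v_{k+1}>0$. From $\frac1{1-z}=1+z+\frac{z^2}{1-z}$ we get the identity
\begin{equation}\label{key}
\frac1{u_{k+1}}-v_{k+1}=\frac1{u_k}-v_k+\frac{\eps^2u_kv_k^2\,c^2}{1-z}.
\end{equation}
The right side is nonnegative, so $u_{k+1}v_{k+1}\le1$, and the induction continues. By \eqref{freq}, the means of $u_k$ and $v_k$ do not change with $k$.

Put $a_k=E[u_kv_k^2]$. Take means in \eqref{key}, using $1-z\ge\frac12$ and \eqref{freq}, to obtain
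\begin{equation}\label{inv}
E[1/u_{k+1}]\le E[1/u_k]+\eps^2a_k .
\end{equation}
Next, $Hv_{k+1}=Hv_k+\eps v_ks$ by \eqref{freq}, and so
\[
h_{k+1}=E\big[(Hv_k+\eps v_ks)^2\,(u_k-\eps u_k^2v_kc)\big].
\]
Expand the product in powers of $s$ and $c$. By \eqref{gap}, every coefficient has degree less than $N_k$. The functions $s$, $c$, $sc$ and $s^2c$ have mean $0$, and $s^2$ has mean $\frac12$. Thus \eqref{freq} gives
\begin{equation}\label{incr}
h_{k+1}=h_k+\tfrac12\eps^2a_k .
\end{equation}

Let $y_k=1+2h_k$, so that $y_0=1$ and $y_{k+1}=y_k+\eps^2a_k$. Comparison with \eqref{inv} shows that $E[1/u_k]\le y_k$. By the Cauchy--Schwarz inequality,
\[
1=(Ev_k)^2\le a_k\,E[1/u_k]\le a_ky_k .
\]
Hence $y_{k+1}^2\ge y_k^2+2\eps^2a_ky_k\ge y_k^2+2\eps^2$, and the lemma follows.
\end{proof}

\subsection{Doubling and the $A_2$ condition}

If the frequencies grow quickly enough, then on any given cube the earlier factors in \eqref{rec} are almost constant, the later ones average out, and at most one factor lies in between.

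\begin{lemma}\label{flat}
The integers $N_k$ can be chosen so that, for every $m\ge0$ and every unit vector $\theta\in\RR^n$, the weights $\sigma(x)=v_m(x\cdot\theta)$ and $\omega(x)=u_m(x\cdot\theta)$ satisfy
\[
A_2(\sigma,\omega)\le e^{8\eps},\qquad C_{\doub}(\sigma),\ C_{\doub}(\omega)\le2^ne^{8\eps}.
\]
\end{lemma}

\begin{proof}
Let $w_k(x)$ stand for either $u_k(x\cdot\theta)$ or $v_k(x\cdot\theta)$. The choices below are made for both at once, and do not depend on $\theta$.

Given $u_k$ and $v_k$, pick $\ell_k>0$ so that $\log w_k$ oscillates by at most $\eps$ on every cube of side at most $2\ell_k$. We have $w_{k+1}-w_k=p(x\cdot\theta)\cos(N_k\,x\cdot\theta)$, where the trigonometric polynomial $p$ does not depend on $N_k$. Integration by parts in the direction $\theta$ gives, for every cube $P$ of side $\ell(P)\ge\ell_k$,
\[
|E_P(w_{k+1}-w_k)|\le\frac1{N_k}\Big(\frac{2n\|p\|_\infty}{\ell_k}+\|p'\|_\infty\Big).
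\]
Since $\min w_k>0$, we can choose $N_k$ satisfying \eqref{gap} and so large that
\begin{equation}\label{avg}
|\log E_Pw_{k+1}-\log E_Pw_k|\le2^{-k}\eps\qquad\text{whenever }\ell(P)\ge\ell_k .
\end{equation}

Now fix $m$ and a cube $Q$ with center $x_Q$, and let $P$ be $Q$ or $2Q$. Let $k$ be the largest index in $\{0,\dots,m\}$ with $\ell(Q)<\ell_k$, and let $k=0$ if there is none. Then
\begin{itemize}
\item $|\log E_Pw_k-\log w_k(x_Q)|\le\eps$, by the choice of $\ell_k$ or because $w_0=1$;
\item $|\log E_Pw_{k+1}-\log E_Pw_k|\le2\eps$, because $1-\eps\le w_{k+1}/w_k\le1+\eps$ pointwise;
\item $|\log E_Pw_{j+1}-\log E_Pw_j|\le2^{-j}\eps$ for $k<j<m$, by \eqref{avg}.
\end{itemize}
Adding these, and omitting the second if $k=m$, we get
\[
|\log E_Pw_m-\log w_k(x_Q)|\le4\eps .
\]
Therefore $E_{2Q}w_m\le e^{8\eps}E_Qw_m$, and $(E_Q\sigma)(E_Q\omega)\le e^{8\eps}(u_kv_k)(x_Q\cdot\theta)\le e^{8\eps}$.
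\end{proof}

\section{Boundedness properties of the Riesz transforms}\label{bounds}

In this section $T=R^\beta$ with $|\beta|$ odd, and $u,v$ are positive trigonometric polynomials of mean $1$.

\subsection{The upper bound}

\begin{lemma}\label{upper}
Suppose that $\beta_j$ is odd and $l\ne j$. Let $\sigma(x)=v(x_l)$ and $\omega(x)=u(x_l)$. Then
\[
\NN_T(\sigma,\omega)\le C(n,\beta)\sqrt{A_2(\sigma,\omega)} .
\]
\end{lemma}

\begin{proof}
Put $A=A_2(\sigma,\omega)$, so that $|I|_u|I|_v\le A|I|^2$ for all intervals $I\subset\RR$. We first bound averaging operators on the line. With $I(t,r)=(t-r,t+r)$, the Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int_\RR\Big|\int_{I(t,r)}gv\Big|^2u(t)\,dt
\le\int_\RR|g(s)|^2v(s)\,|I(s,2r)|_v\,|I(s,2r)|_u\,ds
\le4A\,(2r)^2\|g\|_{L^2(v)}^2 .
\]
An even integrable function $\psi\ge0$ that decreases on $(0,\infty)$ is a superposition of indicators of intervals $(-r,r)$. So by Minkowski's inequality,
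\begin{equation}\label{approx}
\|\psi*(gv)\|_{L^2(u)}\le2\sqrt A\,\|\psi\|_{L^1}\|g\|_{L^2(v)} .
\end{equation}

Write $x=(t,x')$, where $t=x_l$ and $x'\in\RR^{n-1}$ lists the other coordinates. Let $L\in C_c^\infty(\RR^n)$ be the convolution kernel of $T_{\delta,\Delta}$, and for $\xi\in\RR^{n-1}\setminus\{0\}$ put
\[
L_\xi(t)=\int_{\RR^{n-1}}L(t,x')e^{-i\xi\cdot x'}dx' .
\]
The truncation is radial, so $L$ is odd in $x_j$, and hence $\int L(t,x')\,dx'=0$. We may therefore replace $e^{-i\xi\cdot x'}$ by $e^{-i\xi\cdot x'}-1$, whose modulus is at most $2|\xi|^{1/2}|x'|^{1/2}$. By \eqref{CZ},
\[
|L_\xi(t)|\lesssim|\xi|^{1/2}\int_{\RR^{n-1}}\frac{|x'|^{1/2}\,dx'}{(t^2+|x'|^2)^{n/2}}\lesssim\frac{|\xi|^{1/2}}{|t|^{1/2}} .
\]
Integrating by parts instead, we find
\[
|L_\xi(t)|\le\frac1{|\xi|}\int_{\RR^{n-1}}|\nabla L(t,x')|\,dx'\lesssim\frac1{|\xi|\,t^2}.
\]
Thus $|L_\xi(t)|\lesssim|\xi|\,\phi(|\xi|t)$, where $\phi(t)=\min(|t|^{-1/2},t^{-2})$ is integrable. By \eqref{approx}, the map $g\mapsto L_\xi*(gv)$ has norm $\lesssim\sqrt A$ from $L^2(v)$ to $L^2(u)$, uniformly in $\xi$, $\delta$ and $\Delta$.

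Let $f$ be bounded with compact support, and let $f_\xi(t)$ be its Fourier transform in $x'$. Since the weights do not depend on $x'$, Plancherel's theorem in $x'$ gives
\begin{align*}
\|L*(f\sigma)\|_{L^2(\omega)}^2&=(2\pi)^{1-n}\int_{\RR^{n-1}}\|L_\xi*(f_\xi v)\|_{L^2(u)}^2\,d\xi\\
&\lesssim A\,(2\pi)^{1-n}\int_{\RR^{n-1}}\|f_\xi\|_{L^2(v)}^2\,d\xi=A\,\|f\|_{L^2(\sigma)}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lower}
Let $\theta$ be a unit vector, $\sigma(x)=v(x\cdot\theta)$ and $\omega(x)=u(x\cdot\theta)$. Then
\[
\NN_T(\sigma,\omega)\ge|\theta^\beta|\,\big(E[(Hv)^2u]\big)^{1/2}-1 .
\]
\end{lemma}

\begin{proof}
Since the weights are bounded and $T_{\delta,\Delta}\to T$ strongly on $L^2(\RR^n)$, we have $\|T(f\sigma)\|_{L^2(\omega)}\le\NN_T(\sigma,\omega)\|f\|_{L^2(\sigma)}$ for all $f\in L^2(\RR^n)$.

Let $0<\rho<\frac12$, and choose $f$ with $\|f\|_{L^2}=1$ and $\widehat f$ supported in the ball $\{|\xi|\le\rho\}$. If $g\in L^2$ and $\widehat g$ is supported in this ball, then the Fourier transform of $|g|^2$ vanishes for $|\xi|\ge1$. Hence for every trigonometric polynomial $p$,
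\begin{equation}\label{band}
\int_{\RR^n}|g(x)|^2\,p(x\cdot\theta)\,dx=(Ep)\,\|g\|_{L^2}^2 .
\end{equation}
In particular $\|f\|_{L^2(\sigma)}=1$ and $\|Tf\|_{L^2(\omega)}=\|Tf\|_{L^2}\le1$.

For an integer $\nu\ne0$, the multiplier $\mm$ is continuous at $\nu\theta$, where it takes the value $\sgn(\nu)\mm(\theta)$. By Plancherel's theorem,
\[
\big\|T(e^{i\nu x\cdot\theta}f)-\sgn(\nu)\mm(\theta)e^{i\nu x\cdot\theta}f\big\|_{L^2}\le\sup_{|\xi|\le\rho}|\mm(\nu\theta+\xi)-\mm(\nu\theta)|,
\]
which tends to $0$ with $\rho$. Summing over the finitely many frequencies of $v$, we obtain
\[
T(f\sigma)=Tf+i\,\mm(\theta)\,(Hv)(x\cdot\theta)\,f+o(1)
\]
as $\rho\to0$, where the error is measured in $L^2$, and therefore also in $L^2(\omega)$. By \eqref{band} with $p=(Hv)^2u$, the second term on the right has $L^2(\omega)$ norm $|\theta^\beta|(E[(Hv)^2u])^{1/2}$. Now use the triangle inequality and let $\rho\to0$.
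\end{proof}

\section{Rotations and completion of the proofs of Theorems \ref{main} and \ref{rot}}\label{end}

Choose $0<\eps\le\frac12$ with $2^ne^{8\eps}\le2^n+\tau$, and take $u_m,v_m$ from \eqref{rec}, with frequencies as in Lemma~\ref{flat}. Since $|\beta|$ is odd, some $\beta_j$ is odd. Since $n\ge2$, there is an index $l\ne j$. Define
\[
\sigma_m(x)=v_m(x_l),\qquad\omega_m(x)=u_m(x_l).
\]
For a rotation $\Phi$, the measures $\Phi_*\sigma_m$ and $\Phi_*\omega_m$ have densities $v_m(x\cdot\theta)$ and $u_m(x\cdot\theta)$, where $\theta=\Phi\mathbf e_l$. So assertion (1) of Theorem~\ref{rot} follows from Lemma~\ref{flat}. Assertion (2) follows from Lemma~\ref{upper}, because $A_2(\sigma_m,\omega_m)\le e^4$. Finally, Lemmas~\ref{lower} and~\ref{growth} give
\[
\NN_{R^\beta}(\Phi_*\sigma_m,\Phi_*\omega_m)\ge|\theta^\beta|\sqrt{h_m}-1,\qquad h_m\ge\tfrac12\big(\eps\sqrt{2m}-1\big).
\]
The lower bound tends to infinity whenever no coordinate of $\theta$ vanishes. This holds for almost every $\Phi$, since $\Phi\mathbf e_l$ is uniformly distributed on the sphere under Haar measure. This proves Theorem~\ref{rot}, and with it Theorem~\ref{main}(2).\qed

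\begin{remark}
Lemmas \ref{growth}, \ref{flat} and \ref{lower} are valid for $n=1$. There they reprove Nazarov's theorem \cite{Naz,NaVo} that the two weight norm of the Hilbert transform is not controlled by $A_2$, even for weights with doubling constant arbitrarily close to $2$.
\end{remark}

\end{document}
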